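# On the log-correlated Loewner driving function of the 2D Ising system below the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

The asymptotic law of the Loewner driving function $W_t$ of the 2-dimensional (2D) Ising interface is determined at every temperature below $T_c$. In a box of size $N$, on the time scale $t\asymp N^2$, we prove that $W/\sqrt N$ converges to an explicit logarithmically correlated Gaussian field. At a single time, $W_t/(t^{1/4}\sqrt{\ln t})$ obeys a central limit theorem (CLT) with standard deviation $A=\pi^{-1}\sqrt{2/\sinh\tau}$, where $\tau$ is the surface tension. The running maximum is asymptotic to $At^{1/4}\ln t$. As consequences, we obtain the effective Hamiltonian of the driving function and an exact relation between a Loewner entropy and the interface free energy. No stationarity or mixing of the driving force is assumed.

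## I. INTRODUCTION

The Loewner equation encodes a curve in the upper half-plane $\mathbb H$ by a real driving function. For the Ising interface at $T_c$, this function converges to $\sqrt3$ times Brownian motion, so that the limiting curve is $\mathrm{SLE}_3$ [2, 3]. Recent work treats near-critical perturbations, which vanish as the system grows [4, 5]. At a fixed $T<T_c$ the interface is macroscopically straight, and its transverse fluctuations converge to a Brownian bridge [6, 7]. Ornstein–Zernike theory describes its microscopic structure [8–10].

Shibasaki [1] proposed a statistical mechanics of the Ising system at and below $T_c$ in terms of Loewner data. That work treats the normalized driving increments as a stationary mixing sequence and replaces the driving function by a diffusion. It then derives an exponential relation between the Hamiltonian and a "Loewner entropy", together with a CLT. The argument is heuristic and leaves its constants undetermined. To our knowledge, no fluctuation theorem for the driving function at fixed $T<T_c$ has been proved.

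Such a theorem does not follow formally from the Brownian bridge limit. For smooth curves the Loewner transform loses half a derivative [11], and its first variation is known under quasiconformal deformations [12]. A Brownian path just fails to have half a derivative. Moreover, near its tip a lattice interface is not a small perturbation of a segment.

In this study we overcome these difficulties with two exact formulas for the driving function. We obtain its scaling limit (Theorem 1), a pointwise approximation (Theorem 2), its CLT (Theorem 3) and its maximum (Theorem 4), with explicit constants for all $T<T_c$. The driving function turns out not to be diffusive. Theorem 5 gives the relations that replace the energy–entropy relation of Ref. [1].

## II. THE 2D ISING INTERFACE BELOW $T_c$

Identify $\mathbb Z^2$ with $\mathbb Z+i\mathbb Z$. Let $\Lambda$ be the subgraph on $\{x+iy:|x|\le N/2,\ 1\le y\le N\}$, and put $z_-=i$, $z_+=iN$. Spins occupy the faces of $\Lambda$ and have weight $\exp(\beta\sum\sigma_j\sigma_{j'})$, summed over neighboring faces, with $\beta>\beta_c$ fixed. (The $\beta$ of Ref. [1] is twice ours.) Outside $\Lambda$, the spins are $+1$ to the left of the imaginary axis and $-1$ to the right.

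Round the corners of the edges separating opposite spins by the usual north-east/south-west rule. This produces one open contour from $z_-$ to $z_+$. Extended by a vertical edge at each end, it is a simple curve $\gamma$ in $\mathbb H$ starting from $0$. Rounding moves points by at most $1/4$, which is absorbed in the constants below.

The surface tension $\tau$ and the inverse stiffness $\chi$ are known exactly [13]. They define the amplitude $A$:

$$
\tau=2\beta+\ln\tanh\beta,\qquad \chi=\frac1{\sinh\tau},\qquad A^2=\frac{2\chi}{\pi^2}. \tag{1}
$$

Parametrize $\gamma$ so that $\gamma[0,t]$ has half-plane capacity $2t$, and let $t_n$ be the first time at height $n$. Then $t_n\ge n^2/4$ [14, Lemma 1].

Throughout, $N$ is large, $C$ and $c$ are positive constants independent of $N$, and "whp" means with probability tending to one. We set

$$
h=(\ln N)^2,\qquad R=h^{16},\qquad \vartheta(v)=\min\{1,(v-1)_+\}.
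$$

Let $\omega_n(r)$ be the largest horizontal distance between $\gamma(t_n)$ and a point of $\gamma[0,t_n]$ of height at least $n-r$. We call $n$ *$\lambda$-regular* if

$$
\omega_n(r)\le\lambda\sqrt r+\lambda^2\quad(1\le r\le 2R),\qquad \operatorname{diam}\gamma[t_n,t_{n+1}]\le\lambda^2 .
$$

**Proposition 1. (Coupling)** *Fix $u_0<1$. The interface can be coupled with a standard Brownian bridge $B$ so that, with $b(y)=\sqrt{\chi N}\,B(y/N)$, the following hold whp.*

- *(P1) $|b(y)-b(y')|\le h(1+|y-y'|)^{1/2}$ on $[0,N]$.*
- *(P2) $|\operatorname{Re}z-b(\operatorname{Im}z)|\le h$ on $\gamma[0,t_{u_0N}]$.*
- *(P3) Every integer $n\in[N^{1/4},u_0N]$ is $C\sqrt{\ln N}$-regular.*
- *(P4) For any given deterministic $n_0\in[N^{1/2},u_0N]$, every integer within distance $R$ of $n_0$ is $(\ln\ln N)$-regular.*

The proof, from Ornstein–Zernike theory, is in Appendix I. Theorems 1–4 use no other property of the Ising model.

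## III. ANALYSIS USING LOEWNER THEORY

### A. Exact relations for the driving function

Let $K=\gamma[0,t]$, and let $g_t:\mathbb H\setminus K\to\mathbb H$ be the conformal map with $g_t(z)=z+2t/z+\cdots$. Then

$$
\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad W_t=g_t(\gamma(t)). \tag{2}
$$

We write $w(n)=W_{n^2/4}$ for $0\le n\le N$.

Let $f=g_t^{-1}$, with boundary values $X+iY$ on $\mathbb R$. Let $\mu_K$ be the image of Lebesgue measure under $f$, restricted to $K$. If $U$ is bounded and harmonic in $\mathbb H\setminus K$, with boundary values $\psi$ on $K$ and $0$ on $\mathbb R$, the Poisson formula gives

$$
\int\psi\,d\mu_K=\pi\lim_{y\to\infty}yU(iy). \tag{3}
$$

We use Beurling's estimate [15]. If a connected closed set crosses an annulus of radii $r<r'$, Brownian motion crosses the annulus without hitting the set with probability at most $C\sqrt{r/r'}$. Brownian motion from $iy$ reaches the disc $\mathbb D(0,6n)$ before $\mathbb R$ with probability $O(n/y)$. Hence, for $K\subset\mathbb D(0,3n)$,

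$$
\mu_K(\mathbb D(z,r))\le C\sqrt{nr},\qquad z\in K,\ r>0. \tag{4}
$$

**Lemma 1. (Exact relations)** *For $t'<t$,*

$$
|W_t-W_{t'}|\le\mu_K(\gamma[t',t]). \tag{5}
$$

*Moreover,*

$$
\int_0^tW_s\,ds=\frac1{2\pi}\int_{\mathbb R}XY\,dx,\qquad \big\|Y^2-(4t-x^2)_+\big\|_{2}\le\sqrt8\,\|XY\|_{2}. \tag{6}
$$

*If $t=t_n$ and the tip is $\zeta=\xi+in$, then*

$$
W_t=\xi+\frac1{2\pi}\int\Theta\,d\mu_K,\qquad \Theta(x+iy)=\arctan\frac{\xi-x}{n-y}-\arctan\frac{\xi-x}{n+y}. \tag{7}
$$

*Proof.* The function $\pi^{-1}\arg(g_t-W_t)$ is the probability that Brownian motion exits through $\mathbb R_-$ or the left side of $K$. At $iy$ it equals $\frac12+W_t/(\pi y)+o(1/y)$. The events for $t$ and $t'$ agree unless the motion exits through $\gamma[t',t]$. This proves Eq. (5).

By Eq. (2), the coefficient of $z^{-2}$ in $g_t$ is $2\int_0^tW_s\,ds$. Therefore

$$
\Phi(z):=f(z)^2-z^2+4t=-\frac4z\int_0^tW_s\,ds+O(z^{-2}).
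$$

On $\mathbb R$, the function $\operatorname{Im}\Phi=2XY$ has compact support, so $\Phi(z)=\pi^{-1}\int 2XY(x-z)^{-1}dx$. Comparing coefficients of $1/z$ gives the identity in Eq. (6).

Since $\Phi$ belongs to the Hardy space $H^2$, we have $\|\Phi\|_2^2=2\|\operatorname{Im}\Phi\|_2^2$. The 1-Lipschitz map $v\mapsto(|v|-\operatorname{Re}v)/2$ sends $f(x)^2$ to $Y^2$ and $x^2-4t$ to $(4t-x^2)_+$. This gives the inequality.

For Eq. (7), consider on $\mathbb H\setminus K$ the harmonic function

$$
U(z)=2\arg(g_t(z)-W_t)-\arg(z-\zeta)-\arg(z-\bar\zeta),
$$

where each argument tends to $\pi/2$ at $i\infty$. The curve cuts the strip $0<\operatorname{Im}z<n$ into two parts. On the right part $\arg(z-\zeta)\in(-\pi,0)$, and on the left part $\arg(z-\zeta)\in(\pi,2\pi)$. Thus $U$ is bounded.

The jump of $\arg(z-\zeta)$ across $K$ cancels the jump of the first term from $0$ to $2\pi$. The boundary value is therefore $-\operatorname{Arg}(z-\zeta)-\operatorname{Arg}(z-\bar\zeta)$, with principal arguments. This equals $\Theta$ on both sides of $K$, and $0$ on $\mathbb R$. Finally $yU(iy)\to2(W_t-\xi)$, and Eq. (3) applies. ∎

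The interplay between $\arg(g_t-W_t)$ and boundary data on the two sides of a curve is familiar from the coupling of SLE with the free field [16].

### B. Scaling limit

Define

$$
k(v)=\frac2\pi\Big(\arccos v+\frac v{\sqrt{1-v^2}}\Big),\qquad 0\le v<1 .
$$

Then $k(0)=1$, $\int_0^1k=4/\pi$, and

$$
k'(v)=\frac{2v^2}{\pi(1-v^2)^{3/2}},\qquad k(v)=\frac{\sqrt2}{\pi\sqrt{1-v}}+O(1). \tag{8}
$$

**Theorem 1. (Log-correlated limit)** *For every $T<T_c$, the function $u\mapsto w(Nu)/\sqrt N$ converges in law, as a distribution on $(0,1)$, to the centered Gaussian field*

$$
\mathcal W(u)=\sqrt\chi\int_0^uk(v/u)\,dB(v). \tag{9}
$$

*More precisely, in the topology of locally uniform convergence on $[0,1)$,*

$$
\int_0^u\frac{w(Nv)}{\sqrt N}\,v\,dv\ \Longrightarrow\ \frac{2\sqrt\chi}\pi\int_0^u\frac{v^2B(v)}{\sqrt{u^2-v^2}}\,dv. \tag{10}
$$

*On compact subsets of $(0,1)$, the covariance kernel of $\mathcal W$ is*

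$$
\chi\int_0^{u\wedge u'}k\Big(\frac vu\Big)k\Big(\frac v{u'}\Big)dv-\frac{16\chi}{\pi^2}uu'=A^2\sqrt{uu'}\,\ln\frac1{|u-u'|}+O(1). \tag{11}
$$

*Proof.* Assume (P1) and (P2). Take $n\le u_0N$ and $t=n^2/4\le t_n$. The set $\{Y>0\}$ has measure at most $CN$, by Eq. (4). On it we have $Y\le N$, $|X-b(Y)|\le h$ and $|X|\le Ch\sqrt N$.

Put $Y_0=(n^2-x^2)_+^{1/2}$. Since $|Y-Y_0|^2\le|Y^2-Y_0^2|$, Eq. (6) gives

$$
\int|Y-Y_0|^4dx\le Ch^2N^4 .
$$

By (P1), $|yb(y)-y'b(y')|\le ChN(1+|y-y'|)^{1/2}$. Hölder's inequality on a set of measure $CN$ then yields

$$
\int|XY-Y_0\,b(Y_0)|\,dx\le Ch^{5/4}N^{19/8}=o(N^{5/2}).
$$

Using the identity in Eq. (6), we obtain, uniformly in $n\le u_0N$,

$$
\int_0^nw(m)\,m\,dm=2\int_0^tW_s\,ds=\frac2\pi\int_0^n\frac{y^2b(y)}{\sqrt{n^2-y^2}}\,dy+o(N^{5/2}).
$$

This proves Eq. (10).

Integration by parts writes the integral on the right of Eq. (10) as $\int_0^uJ(u,v)\,dB(v)$, where $J(u,v)=\int_v^uy^2(u^2-y^2)^{-1/2}dy$. Direct evaluation gives $\partial_uJ=\frac\pi2u\,k(v/u)$. Differentiating Eq. (10) in the sense of distributions and dividing by $u$ gives Eq. (9). Eq. (11) follows from $\operatorname{Cov}(\int F\,dB,\int F'dB)=\int FF'-\int F\int F'$ and Eq. (8). ∎

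### C. The driving function at a single time

The field $\mathcal W$ has no pointwise values, so single times require a finer estimate. Define the Gaussian process

$$
\Gamma(n)=b(n)+\frac2\pi\int_0^n\vartheta\Big(\frac{n-y}R\Big)\frac{y^2\,(b(n)-b(y))}{(n^2-y^2)^{3/2}}\,dy. \tag{12}
$$

**Theorem 2. (Pointwise approximation)** *Assume (P1) and (P2). If $n\in[N^{1/4},u_0N]$ is $\lambda$-regular, with $1\le\lambda\le\ln N$, then*

$$
|W_t-\Gamma(n)|\le C\lambda\sqrt n\,\ln\ln N\qquad\text{for all }t\in[t_n,t_{n+1}].
$$

*Proof.* Let $K=\gamma[0,t_n]$, with tip $\zeta=\xi+in$. Call $r=n-y$ the *depth* of $x+iy$. By (P1) and (P2),

$$
|x-\xi|\le3h\sqrt{1+r}\quad\text{on }K. \tag{13}
$$

For $r\ge R$, the part of $K$ of depth at most $r$ thus lies in $\mathbb D(\zeta,2r)$ and has $\mu_K$-mass at most $C\sqrt{nr}$. Eqs. (4) and (5) give $|W_t-W_{t_n}|\le C\lambda\sqrt n$. It remains to estimate the integral in Eq. (7). We abbreviate $\vartheta(r/R)$ to $\vartheta$.

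*Step 1: the tip.* The function $(1-\vartheta)\Theta$ is supported at depth at most $2R$. For $1\le r\le2R$, the part of $K$ of depth at most $r$ has mass at most $C\sqrt{n(r+\omega_n(r))}$.

If $r\le2\lambda^2$, this mass is at most $C\lambda\sqrt n$, and $|\Theta|\le\pi$. If $r>2\lambda^2$, the mass is at most $C\sqrt{nr}$, and $|\Theta|\le C\omega_n(r)/r\le C\lambda/\sqrt r$ at depths in $[r/2,r]$. Summing over dyadic scales,

$$
\int(1-\vartheta)|\Theta|\,d\mu_K\le C\lambda\sqrt n\,\ln R .
$$

*Step 2: linearization.* Put

$$
\psi(y)=\vartheta\Big(\frac{n-y}R\Big)\,(b(n)-b(y))\,\frac{2y}{n^2-y^2}.
$$

Use (P2), Eq. (13) and $|\arctan v-v|\le|v|^3$. They give $|\vartheta\Theta-\psi|\le Ch/r$ at depth $r\ge R$, and both terms vanish at smaller depth. Therefore

$$
\int|\vartheta\Theta-\psi|\,d\mu_K\le C\sum_{r=2^jR,\ j\ge0}\frac hr\sqrt{nr}\le C\sqrt n .
$$

*Step 3: straightening.* We replace $\mu_K$ by $\mu_I$, where $I$ is the vertical segment $[\xi,\zeta]$. For a height $y$ put $s=\max(n-y,R)$. By (P1),

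$$
|\psi(y)|\le Chs^{-1/2},\qquad |\psi(y)-\psi(y')|\le Chs^{-5/8}\quad\text{if }|y-y'|\le s^{3/4}. \tag{14}
$$

Let $U_K$ and $U_I$ be the bounded harmonic functions in $\mathbb H\setminus K$ and $\mathbb H\setminus I$ with boundary values $\psi(\operatorname{Im}z)$. Both vanish on $\mathbb R$. We claim that each of them satisfies

$$
|U(z)-\psi(y)|\le e(z):=Ch^{3/2}s^{-5/8}\ln s,\qquad z=x+iy\in K\cup I. \tag{15}
$$

By Eq. (13), $z$ is within $Ch\sqrt s$ of both $K$ and $I$. Run Brownian motion from $z$ until it exits the domain of $U$. If it stays in $\mathbb D(z,s^{3/4})$, the second bound in Eq. (14) applies. By Beurling's estimate, it leaves this disc first with probability at most $Ch^{1/2}s^{-1/8}$.

In the latter case, restart the motion from the boundary of the disc. Exit points of depth at least $s/16$ contribute at most $Chs^{-1/2}$ to the mean of $|\psi|$. For $R\le r'\le s/8$, exiting at a depth in $[r'/2,r']$ requires crossing the annulus about $\zeta$ of radii $2r'$ and $s/2$. This contributes at most

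$$
Ch\,r'^{-1/2}\sqrt{r'/s}=Chs^{-1/2}.
$$

There are $O(\ln s)$ dyadic scales, and $\psi=0$ at depth less than $R$. The conditional mean of $|\psi|$ is therefore at most $Chs^{-1/2}\ln s$, which proves Eq. (15).

By the maximum principle on $\mathbb H\setminus(K\cup I)$, the difference $|U_K-U_I|$ is bounded by the sum of the harmonic extensions of $e$ from $K$ and from $I$, each taken to vanish on $\mathbb R$. Eq. (3) gives

$$
\Big|\int\psi\,d\mu_K-\int\psi\,d\mu_I\Big|\le\int e\,d\mu_K+\int e\,d\mu_I\le C\sqrt n\,h^{3/2}R^{-1/8}\ln R\le C\sqrt n .
$$

Finally, $d\mu_I=2y(n^2-y^2)^{-1/2}dy$, so $\frac1{2\pi}\int\psi\,d\mu_I=\Gamma(n)-b(n)$. Since $|\xi-b(n)|\le h$, the theorem follows. ∎

To pass between heights and Loewner times, we use the following estimate, proved in Appendix II.

**Lemma 2. (Capacity)** *Under (P1) and (P2), $n\le2\sqrt{t_n}\le n+Ch^4$ for $N^{1/4}\le n\le u_0N$.*

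### D. CLT and extreme values

Integration by parts in Eq. (12) gives $\Gamma(n)=\int_0^nk_n\,db$, where

$$
k_n(y)=1+\frac1n\int_0^y\vartheta\Big(\frac{n-v}R\Big)k'\Big(\frac vn\Big)dv.
$$

Thus $k_n(y)=k(y/n)$ for $y\le n-2R$, and $0\le k_n\le C\sqrt{n/R}$ everywhere. By Eq. (8), for $n\ge N^{1/4}$,

$$
\operatorname{Var}\Gamma(n)\le A^2n\ln N+Cn. \tag{16}
$$

For fixed $\delta>0$ and $\delta N\le n\le n'=n+d\le N$, the same bounds give

$$
\begin{aligned}
\operatorname{Cov}(\Gamma(n),\Gamma(n'))&=A^2\sqrt{nn'}\int_{2R}^n\frac{dr}{\sqrt{r(r+d)}}+O(N)\\
&=A^2\sqrt{nn'}\,\ln\frac N{R+d}+O(N).
\end{aligned} \tag{17}
$$

**Theorem 3. (CLT for the driving function)** *Let $T<T_c$. Let $n_1,\dots,n_m\in[\delta N,(1-\delta)N]$ be deterministic, with $\ln(1+|n_j-n_l|)/\ln N\to\alpha_{jl}$. Then*

$$
\Big(\frac{w(n_j)}{\sqrt{n_j\ln N}}\Big)_{j\le m}
$$

*converges in law to a centered Gaussian vector with covariance $A^2(1-\alpha_{jl})$. In particular, for $t=(uN)^2/4$ with $0<u<1$,*

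$$
\frac{W_t}{t^{1/4}\sqrt{\ln t}}\ \Longrightarrow\ \mathcal N\Big(0,\frac2{\pi^2\sinh\tau}\Big). \tag{18}
$$

*Proof.* Take $u_0>1-\delta$. By Lemma 2, whp the time $n_j^2/4$ lies in $[t_n,t_{n+1}]$ for some random integer $n\in[n_j-R,n_j]$. Theorem 2 and (P4) give

$$
|w(n_j)-\Gamma(n)|\le C\sqrt N(\ln\ln N)^2.
$$

For each deterministic integer $n$ in this interval, Eq. (17) gives $\operatorname{Var}(\Gamma(n)-\Gamma(n_j))\le CN$. By a Gaussian union bound, all these differences are at most $C\sqrt{N\ln R}$ whp. Thus $w(n_j)-\Gamma(n_j)=o(\sqrt{N\ln N})$ in probability, and Eq. (17) identifies the limit. For Eq. (18), note that $uN\ln N\sim\sqrt t\,\ln t$. ∎

**Remark 1.** For $d=N^\alpha$ with $0<\alpha<1$, the increment $w(n+d)-w(n)$ is of order $\sqrt{n\ln d}$. A diffusive driving function would give $\sqrt{nd}$. Hence no diffusion with positive diffusivity describes the driving function below $T_c$. The normalized, discretized increments used in Ref. [1] form a different sequence, whose partial sums are not $W$. We make no claim about its stationarity.

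**Theorem 4. (Maximum)** *Let $T<T_c$ and $t=(uN)^2/4$ with $0<u<1$. Then, in probability,*

$$
\frac{\max_{s\le t}W_s}{t^{1/4}\ln t}\to A,\qquad \frac{\min_{s\le t}W_s}{t^{1/4}\ln t}\to-A. \tag{19}
$$

*Proof.* Take $u_0>u$, and put $m_N=A\sqrt{2uN}\ln N\sim At^{1/4}\ln t$. By Eqs. (4) and (5), $|W|\le CN^{1/4}$ until height $\lceil N^{1/4}\rceil$ is reached. After that, Theorem 2 and (P3) replace $W$ on each interval $[t_n,t_{n+1}]$ by $\Gamma(n)$. The error is uniformly $O(\sqrt{N\ln N}\ln\ln N)=o(m_N)$.

Only integers $n\le uN$ occur before time $t$. By Eq. (16), each satisfies

$$
\mathbb P\big(\Gamma(n)>(1+\epsilon)m_N\big)\le N^{-(1+\epsilon)^2+o(1)}.
$$

A union bound gives the upper estimate.

For the lower estimate, take $n_j=\lceil(1-\epsilon)uN\rceil+j\lceil R\rceil$ for $0\le j<M:=\lfloor\epsilon uN/(2\lceil R\rceil)\rfloor$. Lemma 2 gives $t_{n_j}\le t$. By Eq. (17), the variables $\Gamma(n_j)/(A\sqrt{n_j})$ have covariance $\ln M-\ln(1+|j-l|)+O(1)$, uniformly in $j,l$.

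Ding, Roy and Zeitouni [17, Theorem 1.2] proved that the maximum of such a centered Gaussian family differs from $\sqrt2\ln M-\frac3{2\sqrt2}\ln\ln M$ by a tight sequence. Since $\ln M\sim\ln N$, letting $\epsilon\to0$ completes the proof for the maximum. The minimum is treated by applying the same argument to $-\Gamma$. ∎

### E. Hamiltonian and free energy

Closed contours can be added to a spin configuration without changing its interface. Consequently, no functional of the driving function equals the microscopic Hamiltonian. The driving function does have an effective Hamiltonian, and it determines the interface free energy.

By the Hamiltonian $\mathcal H$ of a centered Gaussian law we mean half its squared Cameron–Martin norm. In finite dimensions, the density is proportional to $e^{-\mathcal H}$. In the spirit of Ref. [1], we define the Loewner entropy $S_{\rm Loew}$ as the differential entropy of the limit law in Eq. (18). Let $Z^\pm$ and $Z^+$ be the partition functions with Dobrushin and plus boundary conditions.

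**Theorem 5. (Hamiltonian and free energy)** *For every $T<T_c$, the Hamiltonian of $\mathcal W$ is*

$$
\mathcal H[\varphi]=\frac{\sinh\tau}2\int_0^1x_\varphi'(y)^2dy,\qquad x_\varphi(y)=\int_0^1\frac{v\,\varphi(yv)}{\sqrt{1-v^2}}\,dv, \tag{20}
$$

*on the space of $\varphi$ with $x_\varphi\in H_0^1(0,1)$. Moreover,*

$$
-\lim_{N\to\infty}\frac1N\ln\frac{Z^\pm}{Z^+}=\operatorname{arsinh}\Big(\frac{4e}\pi\,e^{-2S_{\rm Loew}}\Big). \tag{21}
$$

*Proof.* By Eq. (10), $\mathcal W$ is the image of $\sqrt\chi B$ under the continuous linear map $x\mapsto\varphi$ defined by

$$
\int_0^uv\varphi(v)\,dv=\frac2\pi\int_0^u\frac{v^2x(v)}{\sqrt{u^2-v^2}}\,dv.
$$

Multiply by $u/\sqrt{y^2-u^2}$ and integrate over $0<u<y$. Since $\int_v^yu\,[(y^2-u^2)(u^2-v^2)]^{-1/2}du=\pi/2$, the right side becomes $\int_0^yv^2x(v)\,dv$. The map is therefore injective. For $x\in H^1_0$, the left side becomes $\int_0^yv\varphi(v)\sqrt{y^2-v^2}\,dv$, and differentiation gives $x=x_\varphi$.

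An injective continuous linear map carries the Cameron–Martin space isometrically onto that of the image law. For $\sqrt\chi B$ this space is $H^1_0$, with squared norm $\chi^{-1}\int x'^2$. This proves Eq. (20).

The left side of Eq. (21) equals $\tau$, by Eq. (A2) and (F2) below. By Theorem 3, $e^{2S_{\rm Loew}}=2\pi eA^2=4e/(\pi\sinh\tau)$. ∎

**Remark 2.** By Theorem 4, the maximum of a single driving function is a consistent estimator of $A$, and hence of the free energy and the temperature.

## IV. CONCLUSION

Throughout the low-temperature phase, the driving function of the Ising interface converges to a half-derivative of a Brownian bridge, which is a log-correlated Gaussian field. Its typical size is $t^{1/4}\sqrt{\ln t}$ and its maximum is of order $t^{1/4}\ln t$, compared with $t^{1/2}$ at criticality. One explicit constant governs the covariance, the CLT and the maximum.

Our estimates are for fixed $T<T_c$ and stay away from the top of the box. They give only the leading term of the maximum. Its lower-order terms and the crossover to the near-critical regime are not settled here.

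## APPENDIX I. Coupling with a Brownian Bridge

For a finite edge set $E$, let $Z(E)=\sum e^{-2\beta|E'|}$, summed over even subgraphs $E'\subset E$. An open contour in $E$ has the random-line weight [18]

$$
q_E(\gamma)=e^{-2\beta|\gamma|}\,Z(E\setminus\Delta(\gamma))/Z(E).
$$

Here $\Delta(\gamma)$ consists of the edges of $\gamma$ and the adjacent edges paired with them by the rounding rule. The sum $G_E(u,u')=\sum_{\gamma:u\to u'}q_E(\gamma)$ is the two-point function of the free Ising model on $E$ at the dual inverse temperature $\beta^*<\beta_c$.

The interface has law $P_N=q_\Lambda/G_\Lambda(z_-,z_+)$, and $Z^\pm/Z^+=G_\Lambda(z_-,z_+)$. Write $q$ and $G$ for the limits as $E\uparrow\mathbb Z^2$, and put $P^\infty=q/G(z_-,z_+)$. We use the following published results.

**(F1)** [18] One has $q_E\ge q$ on contours in $E$. The contours from $u$ to $u'$ through $z$ have total weight at most $G(u,z)G(z,u')$, under both $q_E$ and $q$.

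**(F2)** [8] $G(0,z)\asymp(1+|z|)^{-1/2}e^{-\tau(z)}$, where $\tau(\cdot)$ is a strictly convex norm with the lattice symmetries and $\tau(i)=\tau$.

**(F3)** [8–10] There are finite measures $\rho_L,\rho_R$ and a probability measure $p$ on finite paths, all with exponential tails for the displacement, with the following property. On contours from $z_-$ to $z_+$, the measure $e^{\tau(N-1)}q$ is within $Ce^{-cN}$ in total variation of the measure obtained by concatenating $\gamma_L,\gamma_1,\dots,\gamma_m,\gamma_R$ with weight $\rho_L(\gamma_L)\rho_R(\gamma_R)\prod_jp(\gamma_j)$, summed over $m$.

The path $\gamma_L$ lies below its last point, and $\gamma_R$ lies above its first point. A $p$-piece with displacement $D$ has $\operatorname{Im}D\ge1$, stays in the horizontal strip between its endpoints, and has diameter at most $C\operatorname{Im}D$. Furthermore $\mathbb E\operatorname{Re}D=0$ and $\mathbb E(\operatorname{Re}D)^2/\mathbb E\operatorname{Im}D=\chi$.

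**(F4)** [8, 19] Let $Q(z)$ be the probability that the walk with steps $D$ visits $z$. On the lattice generated by its steps, $Q(x+iy)=c\,y^{-1/2}(e^{-x^2/(2\chi y)}+o(1))$, uniformly in $x$ as $y\to\infty$.

**(F5)** [20, Corollary 1] This walk can be coupled with a Brownian motion $b$ of variance $\chi$ so that whp, for all $y\le N$, the horizontal coordinate of its last point of height at most $y$ is within $C\ln N$ of $b(y)$.

A *renewal bridge* is a concatenation of independent $p$-pieces, conditioned to reach a prescribed point and stopped there.

**Lemma A1. (Removal of the box)** *For each $\epsilon>0$ there is a finite set of paths with the following property. For large $N$, $P_N$ is within $\epsilon$ in total variation of a mixture of laws, each consisting of a fixed initial path from this set, a renewal bridge, and a fixed final path from this set.*

*Proof.* Let $\mathcal C=\{|\operatorname{Re}z|\le\operatorname{Im}z/2\}$. For $u'$ vertically above $u$, put $\mathcal D=(u+\mathcal C)\cap(u'-\mathcal C)$ and $d(z)=\min(|z-u|,|z-u'|)$. By (F2), $\tau(z)-\tau\operatorname{Im}z$ is nonnegative, and it is at least $c|z|$ outside $\mathcal C$. Hence

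$$
G(u,z)G(z,u')\le Ce^{-cd(z)}G(u,u'),\qquad z\notin\mathcal D. \tag{A1}
$$

First take $u=z_-+iL_0$ and $u'=z_+-iL_0$, with $L_0$ a large constant. By (F1) and Eq. (A1), the contours leaving $\Lambda$ carry at most half of $G(u,u')$. Thus $G_\Lambda(u,u')\ge G(u,u')/2$. Griffiths' inequalities and (F2) then give

$$
cG(z_-,z_+)\le G_\Lambda(z_-,z_+)\le G(z_-,z_+). \tag{A2}
$$

Now take $u=z_-$ and $u'=z_+$. Let $\mathcal E_L$ be the event that every vertex of $\gamma$ outside $\mathcal D$ has $d\le L$. By (F1), (A1) and (A2), it fails with probability at most $Ce^{-cL}$, under both $P_N$ and $P^\infty$.

For $\gamma\subset\Lambda$ in $\mathcal E_L$, we compare the weights by interpolation, as in Ref. [18]. Split $\Delta=\Delta(\gamma)$ into the set $\Delta_0$ of edges within distance $L+2$ of $z_\pm$ and the remainder $\Delta_1$. Then $q_\Lambda(\gamma)/q(\gamma)=e^{V_0+V_1}$, where

$$
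V_0=\lim_{E\uparrow\mathbb Z^2}\ln\frac{Z(\Lambda\setminus\Delta_0)Z(E)}{Z(\Lambda)Z(E\setminus\Delta_0)},\qquad V_1=\lim_{E\uparrow\mathbb Z^2}\ln\frac{Z(\Lambda\setminus\Delta)Z(E\setminus\Delta_0)}{Z(\Lambda\setminus\Delta_0)Z(E\setminus\Delta)}.
$$

Removing one edge changes $Z$ by a factor of at most $2$, so $|V_0|\le CL^2$.

The term $V_1$ is a mixed second difference of the dual log-partition function, in the couplings on $\Delta_1$ and on $E\setminus(\Lambda\cup\Delta_0)$. It is thus an integral, over couplings in $[0,\beta^*]^2$, of the sum of covariances between the spin products on these two edge sets. By the inequalities of Griffiths and Lebowitz [21],

$$
0\le\operatorname{Cov}(\sigma_x\sigma_y,\sigma_{x'}\sigma_{y'})\le G(x,x')G(y,y')+G(x,y')G(y,x').
$$

An edge of $\Delta_1$ at distance $d$ from $\{z_-,z_+\}$ touches $\mathcal D$, so it is at distance at least $cd$ from the complement of $\Lambda$. Summation gives $0\le V_1\le Ce^{-cL}$.

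Thus $P_N=(1+O(e^{-cL}))F\,P^\infty$ on $\mathcal E_L$, where $0\le F\le C_L$ depends only on the edges of $\gamma$ within distance $L+4$ of $z_\pm$. This $F$ includes the constraint $\gamma\subset\Lambda$, which is local on $\mathcal E_L$.

For $L'>L+4$, let $F'$ be $F$ times the indicator that no vertex of $\gamma$ outside $\mathcal D$ has $L<d\le L'$. Then $F'=F\mathbf 1_{\mathcal E_L}$ on $\mathcal E_{L'}$, so

$$
\|P_N-F'P^\infty\|\le Ce^{-cL}+CC_Le^{-cL'}.
$$

Choose $L$, and then $L'$, to make this small.

Replace $P^\infty$ by the concatenation in (F3). Let the initial block consist of $\gamma_L$ and the next $L'+2$ pieces, and define the final block likewise. Sequences with too few pieces have exponentially small weight. The bounded function $F'$ depends only on the two blocks, and given the blocks, the remainder is a renewal bridge.

The total mass is of order $N^{-1/2}$ by (F2), and $Q(x+iy)\le C(1+y)^{-1/2}$ by (F4). Together with the exponential tails, this shows that the laws of the blocks are tight. We may therefore restrict them to a finite set. ∎

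*Proof of Proposition 1.* Consider first a fixed initial path followed by unconditioned independent pieces, with junctions $S_0,S_1,\dots$. The first $N$ pieces have diameter at most $C\ln N$ whp, so (F5) gives (P2), with $b$ a Brownian motion.

Take $M$ consecutive pieces following a stopping time. By Bernstein's inequality and a union bound, with probability at least $1-1/M$ they all have diameter at most $C\ln M$, and their junctions satisfy

$$
|\operatorname{Re}(S_j-S_l)|\le C\big(\sqrt{|j-l|\ln M}+\ln M\big).
$$

A height interval of length $r$ meets at most $r+3$ pieces. Hence $n$ is $C\sqrt{\ln M}$-regular whenever these pieces cover the heights $[n-2R-1,n+2]$. The choice $M=N$ gives (P3). For (P4), take $M=\lceil7R\rceil$ and start at the first junction above $n_0-5R$, whose overshoot is less than $R$ whp.

Next consider a renewal bridge ending at $z'=z_++O(1)$. Fix $u_1\in(u_0,1)$, and let $S_\nu$ be the first junction above $u_1N$. Up to that junction, the bridge has density $Q(z'-S_\nu)/Q(z'-S_0)$ with respect to the unconditioned law. By (F4) and (F5), this density differs by $o(1)$ in probability from

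$$
(1-u_1)^{-1/2}\exp\Big(-\frac{b(u_1N)^2}{2\chi(1-u_1)N}\Big). \tag{A3}
$$

Both densities have mean one and the second is bounded, so their difference tends to zero in $L^1$. Weighting by Eq. (A3) turns $b|_{[0,u_1N]}$ into the restriction of a Brownian bridge on $[0,N]$. Since the weight is bounded, (P2)–(P4) still hold whp.

By Lemma A1, we obtain a joint law satisfying (P2)–(P4) whp, whose marginals are within $\epsilon+o(1)$ of the required ones. Modifying it on an event of probability at most $2\epsilon+o(1)$ makes the marginals exact. Now let $\epsilon\to0$ slowly with $N$. Finally, (P1) follows from Gaussian tail bounds and a union bound. ∎

## APPENDIX II. Capacity of the Interface

*Proof of Lemma 2.* Only the upper bound is needed. Let $K=\gamma[0,t_n]$. Green's formula on large half-discs gives

$$
\int_{\mathbb H}|\nabla(y-\operatorname{Im}g_{t_n})|^2=2\pi t_n.
$$

By the Dirichlet principle, $2\pi t_n$ is at most the energy of any function that equals $y$ on $K\cup\mathbb R$ and is $O(1/|z|)$ at infinity. We construct one from the vertical slit $I_0=[0,in]$, whose map is $g^0(z)=\sqrt{z^2+n^2}$.

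Put $\rho=h^3$ and

$$
v(z)=y-\vartheta\big(\operatorname{dist}(z,I_0)/\rho\big)\operatorname{Im}g^0(z).
$$

This function is even in $x$ and equals $y$ within distance $\rho$ of $I_0$. For $|z|\le2n$ we have $|(g^0)'|\le C\sqrt{n/|z-in|}$. Integrating from the nearest point of $I_0$ gives $\operatorname{Im}g^0\le C\operatorname{dist}(z,I_0)\sqrt{n/|z-in|}$. Consequently,

$$
|\nabla v|^2\le\frac{Cn}{|z-in|}\quad(|z|\le2n),\qquad |\nabla v|^2\le\frac{Cn^4}{|z|^4}\quad(|z|>2n). \tag{A4}
$$

Since $v=y-\operatorname{Im}g^0$ beyond distance $2\rho$ from $I_0$, it follows that

$$
\int|\nabla v|^2\le\frac{\pi n^2}2+Cn\rho\ln n .
$$

Extend $b$ by zero beyond $N$, and let $a(x,y)$ be its average over $[y,y+|x|+\rho]$. Then $a$ is bounded and even in $x$. By (P1),

$$
|\nabla a|\le\frac{Ch}{\sqrt{|x|+\rho}}\le\frac12 .
$$

Thus $\Psi(x,y)=(x+a(x,y),y)$ is a bi-Lipschitz map of $\mathbb H$ that preserves height. If $\Psi(x,y)\in K$, then (P2) gives $|x|\le2(h+|a(0,y)-b(y)|)\le\rho$. Hence $v\circ\Psi^{-1}$ is an admissible function.

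By a change of variables, its energy is

$$
\int\Big[|\nabla v|^2+a_x(v_y^2-v_x^2)-2a_yv_xv_y+\frac{|\nabla a|^2v_x^2}{1+a_x}\Big]dx\,dy .
$$

The second and third terms are odd in $x$ and integrate to zero. By Eq. (A4), the last term contributes at most $Ch^2n(\ln n)^2$. Therefore $t_n\le n^2/4+Cnh^4$, which proves the lemma. ∎
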